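\documentclass[12pt]{iopart}
\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\begin{document}

\title[Classifying the disformal symmetries of the Klein-Gordon equation]{Classifying the symmetries of the massless and massive Klein-Gordon equations under disformal transformations of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
The massless Klein-Gordon equation is known to be preserved by certain families of disformal transformations, while a mass has had to be rescaled along with the metric. We replace these sufficient conditions by a classification, valid in $n\ge3$ dimensions wherever the gradient of the scalar field is not null. For the general disformal transformation with second derivatives, we find all symmetries in closed form, for every potential. They include an infinite-dimensional family of Bekenstein transformations that preserve the massive equation with the \textit{same} mass. We then allow any covariant dependence on finitely many derivatives of the scalar field and the metric. The massive case is solved explicitly. In the massless case, a transformation is a symmetry if and only if, on solutions, it rescales the current of the scalar field by a constant and adds an identically conserved current. For timelike gradients and regular transformations we determine all such additions, and show that they are absent if the transformation is everywhere defined and causal. Finally, we give necessary and sufficient conditions for a symmetry with second derivatives to have an inverse of the same type.
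\end{abstract}

\section{Introduction}

Bekenstein's \textit{disformal transformation} \cite{Bek} rescales a metric by different amounts along and across the gradient of a scalar field $\phi$:
\begin{align}
\label{bek}
\widehat g_{\mu\nu}=A(\phi,X)g_{\mu\nu}+B(\phi,X)\phi_{;\mu}\phi_{;\nu},
\qquad X\equiv-\tfrac12\phi^{;\mu}\phi_{;\mu}.
\end{align}
It has become a standard means of relating scalar-tensor theories \cite{BL,ZG,BLN}. Extensions with higher derivatives are now used in the same way. The best studied is the general disformal transformation of Takahashi, Motohashi and Minamitsuji \cite{TMM},
\begin{align}
\label{tmm}
\widehat g_{\mu\nu}=Ag_{\mu\nu}+F_1\phi_{;\mu}\phi_{;\nu}
+F_2(\phi_{;\mu}X_{;\nu}+X_{;\mu}\phi_{;\nu})+F_3X_{;\mu}X_{;\nu},
\end{align}
whose four coefficients depend on $\phi$, $X$, $Y\equiv\phi^{;\mu}X_{;\mu}$ and $Z\equiv X^{;\mu}X_{;\mu}$.

A basic question about any such transformation is which equations it preserves. Disformal symmetries are known for Maxwell's equations \cite{GF} and the Dirac equation \cite{BLC}, and Harte has studied more broadly which metrics are compatible with a given electromagnetic or high-frequency field \cite{Harte}. Our subject is the Klein-Gordon equation in $n$ dimensions,
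\begin{align}
\label{kg}
E\equiv\square\phi-V'(\phi)=0.
\end{align}

Three works are closest to ours. Falciano and Goulart \cite{FG} found that (\ref{bek}) preserves the massless equation when $B=(A-A^{n-1})/2X$. Alinea and Chua \cite{AC} considered the special case $\widehat g_{\mu\nu}=Ag_{\mu\nu}+\Phi_\mu\Phi_\nu$ of (\ref{tmm}), with $\Phi_\mu=C\phi_{;\mu}+DX_{;\mu}$. Imposing the orthogonality condition $\Phi^\mu\phi_{;\mu}=0$, they obtained $\widehat\square\phi=\square\phi/A$ for
\begin{align}
\label{ac}
2CX=DY,\qquad D^2=\frac{2X(b_0A^{3-n}-A)}{Y^2+2XZ},\qquad b_0=\text{const.}
\end{align}
Recently, Carag and Alinea \cite{CA} treated (\ref{tmm}) and its extensions by further gradients $Y_{;\mu},Z_{;\mu},\dots$ They required the additional terms in $\widehat\square\phi$ to vanish separately, which gave orthogonality conditions and a condition on the determinant. For (\ref{tmm}), their conditions leave one free function and reproduce the metric (\ref{ac}) with $b_0=1$. In all three works a mass is accommodated by rescaling it, in general by a position-dependent factor.

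Cancelling terms separately gives sufficient conditions, and we shall see that those of Refs.~\cite{AC,CA} are not necessary. Our aim is to find all the symmetries. For (\ref{tmm}) the answer, given in (\ref{main}), has two free functions in the massless case and extends to every potential without any change of that potential. For transformations of arbitrary finite order, which may also involve the curvature, the answers are (\ref{pot}) and (\ref{mass}) with a potential or a mass, and (\ref{allorder}) without. The last is made explicit in (\ref{super}). These results also settle the status of the orthogonality condition. In the form $\widehat g_{\mu\nu}\phi^{;\nu}\propto\phi_{;\mu}$, it is necessary for (\ref{tmm}), it can fail once third derivatives appear, and it is necessary again, at every order, for everywhere defined causal symmetries of the massless equation.

In Sec.~\ref{secCurrent}, we describe a transformation by its current and solve the problem with a potential. Section~\ref{secSecond} classifies the symmetries of the form (\ref{tmm}). Sections~\ref{secAll} and \ref{secSuper} treat the massless equation at any order. Section~\ref{secInv} deals with invertibility, and Sec.~\ref{secEnd} concludes.

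\section{Symmetry and the Current of a Metric Transformation}
\label{secCurrent}

Throughout, $n\ge3$, the signature is $(-,+,\dots,+)$, and $V$ is smooth. A \textit{jet} is the list of values, at one point, of the fields and their derivatives up to some finite order. We call a tensor \textit{local} if it is a smooth function of the jet and is covariant under all changes of coordinates, including those that reverse orientation. It need only be defined on an open set of jets, its \textit{domain}. A \textit{transformation} is a local Lorentzian metric $\widehat g_{\mu\nu}$ built from $(g_{\mu\nu},\phi)$; the scalar field is not changed. We assume $X\widehat X>0$, so that the gradient of $\phi$ is non-null and keeps its causal character.

The sign $\approx$ denotes equality on every solution $(g_{\mu\nu},\phi)$ of (\ref{kg}), on any open region, whose jets lie in the domain. No field equation is imposed on $g_{\mu\nu}$. A transformation is a \textit{symmetry} if it maps solutions to solutions, that is, if $\widehat E\equiv\widehat\square\phi-V'\approx0$. The symmetry is \textit{exact} if $\widehat E=\Omega E$ identically, with $\Omega$ a nowhere vanishing local scalar.

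Define the volume ratio and the \textit{current} of a transformation by
\begin{align}
\rho\equiv\frac{\sqrt{-\widehat g}}{\sqrt{-g}},\qquad
J^\mu\equiv\rho\,\widehat g^{\mu\nu}\phi_{;\nu}.
\end{align}
The divergence form of the d'Alembertian, used also in Refs.~\cite{FG,AC,CA}, gives
\begin{align}
\label{master}
\rho\widehat E=J^\mu{}_{;\mu}-\rho V'.
\end{align}
Symmetry thus depends on $\rho$ and $J^\mu$ alone, and we first find all metrics with these prescribed.

Put $\kappa\equiv-J^\mu\phi_{;\mu}=2\rho\widehat X$. The tensor $\Pi^\alpha_\mu\equiv\delta^\alpha_\mu+J^\alpha\phi_{;\mu}/\kappa$ projects along $J^\mu$ onto the level surfaces of $\phi$. Let $\gamma$ be the metric induced on these surfaces by $g$. The metric induced by $\widehat g$ has the same signature, so it is uniquely of the form $\lambda q$ with $\lambda>0$ and $\det q=\det\gamma$.

Take a basis consisting of $J^\mu$ and $n-1$ tangential vectors. Since $\widehat g_{\mu\nu}J^\nu=\rho\phi_{;\mu}$, the metric $\widehat g$ is block diagonal in this basis, with determinant $-\rho\kappa\lambda^{n-1}\det\gamma$. Since $J^\mu$ is $(\kappa/2X)\phi^{;\mu}$ plus a tangential vector, the determinant of $g$ is $-(\kappa^2/2X)\det\gamma$. The ratio equals $\rho^2$ precisely when $\lambda^{n-1}=\rho\kappa/2X$. Hence
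\begin{align}
\label{recon}
\boxed{\;
\widehat g_{\mu\nu}=\Big(\frac{\rho\kappa}{2X}\Big)^{\frac1{n-1}}
q_{\alpha\beta}\Pi^\alpha_\mu\Pi^\beta_\nu-\frac\rho\kappa\,\phi_{;\mu}\phi_{;\nu}.\;}
\end{align}
Conversely, choose any local $\rho>0$, any local $J^\mu$ with $\kappa/X>0$, and any local $q$ with the signature and determinant of $\gamma$. The same computation shows that (\ref{recon}) is Lorentzian, with volume ratio $\rho$ and current $J^\mu$. Transformations are therefore in one-to-one correspondence with such triples $(\rho,J,q)$, and symmetry never restricts $q$. The inequalities $\rho>0$ and $\kappa/X>0$ are understood from now on.

Where $V'\ne0$, equation (\ref{master}) can simply be solved for $\rho$. The symmetries of any order are the metrics (\ref{recon}) with
\begin{align}
\label{pot}
\boxed{\;J^\mu\text{ and }q\text{ arbitrary},\qquad \rho\approx J^\mu{}_{;\mu}/V'.\;}
\end{align}
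The exact ones are those with $\rho=(J^\mu{}_{;\mu}-QE)/V'$ for a nowhere vanishing local scalar $Q$, and then $\Omega=Q/\rho$.

For a mass term, $V'=m^2\phi$ with $m\neq0$, we also want the transformation to be smooth across $\phi=0$. Take any local vectors $J_1^\mu$ and $J_2^\mu$, put $\theta\equiv J_1^\mu{}_{;\mu}/2X$, and set
\begin{align}
\label{mass}
\boxed{\;
\begin{aligned}
J^\mu&\approx J_1^\mu+\phi\,\theta\,\phi^{;\mu}+\phi^2J_2^\mu,\\
m^2\rho&\approx(\theta\phi^{;\mu})_{;\mu}+2\phi_{;\mu}J_2^\mu+\phi J_2^\mu{}_{;\mu}.
\end{aligned}\;}
\end{align}
In the divergence of the first line, $J_1^\mu{}_{;\mu}$ cancels against $\theta\phi_{;\mu}\phi^{;\mu}$, and what remains is $\phi$ times the second line. So (\ref{mass}) defines a symmetry. Conversely, every symmetry of the massive equation satisfies (\ref{mass}), as one sees by taking $J_1^\mu=J^\mu$ and $J_2^\mu=-m^2\rho\,\phi^{;\mu}/2X$.

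\section{Necessary and Sufficient Conditions for the General Disformal Transformation}
\label{secSecond}

We now ask which symmetries have the form (\ref{tmm}), with $A>0$ and any potential. It is convenient to use the part of $X_{;\mu}$ orthogonal to $\phi_{;\mu}$,
\begin{align}
W_\mu\equiv X_{;\mu}+\frac{Y}{2X}\phi_{;\mu},\qquad
S\equiv W^\mu W_\mu=\frac{Y^2+2XZ}{2X}.
\end{align}
Then (\ref{tmm}) reads
\begin{align}
\label{tmmW}
\widehat g_{\mu\nu}=Ag_{\mu\nu}+B\phi_{;\mu}\phi_{;\nu}
+G(\phi_{;\mu}W_\nu+W_\mu\phi_{;\nu})+FW_\mu W_\nu,
\end{align}
with $F=F_3$, $G=F_2-F_3Y/2X$ and $B=F_1-F_2Y/X+F_3Y^2/4X^2$. We take the coefficients to be smooth on a product of intervals in $(\phi,X,Y,S)$, where $S\ge0$ if $X>0$. On other domains the conclusions hold locally. By continuity it is enough to work where $S\ne0$, so that $\phi_{;\mu}$ and $X_{;\mu}$ are linearly independent.

The matrix $g^{\mu\alpha}\widehat g_{\alpha\nu}$ preserves the plane spanned by $\phi^{;\mu}$ and $X^{;\mu}$, and so does its inverse. Therefore $J^\mu=a\phi^{;\mu}+bX^{;\mu}$, where $a$ and $b$, like $\rho$, are functions of $(\phi,X,Y,Z)$. Using $X_{;\mu}=-\phi^{;\nu}\phi_{;\nu\mu}$, and writing partial derivatives as subscripts, we find
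\begin{align}
\label{div}
J^\mu{}_{;\mu}&=a\square\phi+b\square X+P^{\mu\nu}X_{;\mu\nu}+b_YX^{;\mu}X^{;\nu}\phi_{;\mu\nu}
\nonumber\\
&\qquad-2Xa_\phi+Y(a_X+b_\phi)+Z(b_X-a_Y),\\
P^{\mu\nu}&\equiv a_Y\phi^{;\mu}\phi^{;\nu}
+(a_Z+\tfrac12b_Y)(\phi^{;\mu}X^{;\nu}+X^{;\mu}\phi^{;\nu})+2b_ZX^{;\mu}X^{;\nu}.\nonumber
\end{align}
A symmetry must make (\ref{div}) equal to $\rho V'$ on solutions. We shall need only the solutions in Minkowski spacetime.

The Cauchy problem for (\ref{kg}) is locally solvable for all smooth data. At a point of Minkowski spacetime, the derivatives of a solution up to third order can thus be prescribed freely, subject only to $\square\phi=V'$ and $(\square\phi)_{;\mu}=V''\phi_{;\mu}$. Every value of $X_{;\mu}$ occurs, because the tangential components of $\phi_{;\mu\nu}$ do not enter $X_{;\mu}$ and can be used to satisfy $\square\phi=V'$. Next,
\begin{align}
\label{boxX}
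X_{;\mu\nu}=-\phi_{;\mu\alpha}\phi_{;\nu}{}^{\alpha}-\phi^{;\alpha}\phi_{;\alpha\mu\nu},
\qquad
\square X=-\phi_{;\mu\nu}\phi^{;\mu\nu}+2XV''.
\end{align}
The second relation is the component of $(\square\phi)_{;\mu}=V''\phi_{;\mu}$ along $\phi^{;\mu}$. The other components can be satisfied by choosing the purely tangential third derivatives, which do not enter $X_{;\mu\nu}$. Hence the trace-free part of $X_{;\mu\nu}$ is arbitrary when the lower derivatives are held fixed.

It follows that $P^{\mu\nu}$ is a multiple of $g^{\mu\nu}$. Its rank is at most $2<n$, so it vanishes:
\begin{align}
\label{Pzero}
a_Y=0,\qquad 2a_Z+b_Y=0,\qquad b_Z=0.
\end{align}
Now add $\epsilon\tau_{\mu\nu}$ to $\phi_{;\mu\nu}$, where $\tau_{\mu\nu}$ is symmetric, tangential and trace-free, with $\tau_{\mu\nu}\tau^{\mu\nu}\ne0$. Such a tensor exists because $n-1\ge2$. This changes none of $\phi$, $X$, $Y$, $Z$ and $\square\phi$. By (\ref{boxX}), the coefficient of $\epsilon^2$ in (\ref{div}) is $-b\,\tau_{\mu\nu}\tau^{\mu\nu}$, so $b=0$. Then (\ref{Pzero}) gives $a_Y=a_Z=0$, that is,
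\begin{align}
\label{Jh}
J^\mu=h(\phi,X)\,\phi^{;\mu},\qquad h=\kappa/2X>0.
\end{align}

To return to the metric, define $L\equiv A-2XB$ and $M\equiv A+FS$. Equation (\ref{Jh}) says that $\widehat g_{\mu\nu}\phi^{;\nu}=(\rho/h)\phi_{;\mu}$, whereas (\ref{tmmW}) gives $\widehat g_{\mu\nu}\phi^{;\nu}=L\phi_{;\mu}-2XGW_\mu$. Hence $G=0$ and $\rho=hL$. The eigenvalues of $g^{\mu\alpha}\widehat g_{\alpha\nu}$ are now $L$ along $\phi^{;\mu}$, $M$ along $W^\mu$, and $A$ in the remaining $n-2$ directions. Thus $\rho^2=LMA^{n-2}$, or $M=h^2LA^{2-n}$. Lastly, (\ref{master}) becomes
\begin{align}
\label{last}
hL\,\widehat E=hE+\big[Yh_X-2Xh_\phi-h(L-1)V'\big],
\end{align}
and the bracket must vanish.

Conversely, let $A$, $L$ and $h(\phi,X)$ be positive, and let $G=0$ and $M=h^2LA^{2-n}$. The eigenvalues are positive and belong to mutually orthogonal non-degenerate subspaces, so $\widehat g_{\mu\nu}$ is Lorentzian. We recover $\rho=hL$, (\ref{Jh}) and (\ref{last}) on every background.

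We conclude that (\ref{tmm}) is a symmetry if and only if
\begin{align}
\label{main}
\boxed{\;
\begin{gathered}
\widehat g_{\mu\nu}=Ag_{\mu\nu}+\frac{A-L}{2X}\phi_{;\mu}\phi_{;\nu}
+\frac{h^2LA^{2-n}-A}{S}W_\mu W_\nu,\\[0.3em]
h\,(L-1)\,V'=Yh_X-2Xh_\phi,
\end{gathered}\;}
\end{align}
for positive functions $A(\phi,X,Y,S)$, $L(\phi,X,Y,S)$ and $h(\phi,X)$. If the domain reaches $S=0$, smoothness of the last coefficient requires $A^{n-1}=h^2L$ there. Moreover, a transformation that merely preserves the solutions in Minkowski spacetime is already an exact symmetry on all backgrounds, with
\begin{align}
\label{exact}
\boxed{\;\widehat\square\phi-V'=\frac{\square\phi-V'}{L}.\;}
\end{align}

In the massless case, the second line of (\ref{main}) says that $h$ is constant, and both $A$ and $L$ are free. The choice $L=A^{n-1}/h^2$ removes the last term of the metric and gives the family of Ref.~\cite{FG}, up to the constant $h$. The choice $L=A$ removes the middle term and gives (\ref{ac}) with $b_0=h^2$; Ref.~\cite{CA} has in addition $h=1$. The general solution combines these two deformations with independent strengths. For $Ag_{\mu\nu}+\Phi_\mu\Phi_\nu$ we have $G=D(C-DY/2X)$, so the orthogonality condition of Ref.~\cite{AC} is forced wherever $D\ne0$.

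Where $V'\ne0$, the free functions are instead $A$ and $h$, and they determine $L$. This gives new symmetries even in Bekenstein's class (\ref{bek}). There $L$ is independent of $Y$, so $h_X=0$. If the zeros of $V'$ are isolated, $k\equiv(1-L)/2X$ then depends on $\phi$ alone, and $h'=kV'h$. The symmetries of the form (\ref{bek}) are therefore precisely
\begin{align}
\label{massbek}
\boxed{\;
A^{n-1}=(1-2kX)\exp\Big(2\!\int kV'\,d\phi\Big),\qquad B=\frac{A-1}{2X}+k,\;}
\end{align}
with $k(\phi)$ arbitrary and $1-2kX>0$. For instance, a constant $k$ and $A^{n-1}=(1-2kX)\,e^{km^2\phi^2}$ preserve the equation of mass $m$. This is easily checked directly:
\begin{align*}
\widehat\square\phi=\frac{(h\phi^{;\mu})_{;\mu}}{hL}
=\frac{\square\phi-2kXm^2\phi}{1-2kX}
=m^2\phi+\frac{\square\phi-m^2\phi}{1-2kX}.
\end{align*}

The denominators in (\ref{main}) need not produce singularities. Take $h=L=1$ and $A=1+\sigma^2$, where $\sigma\equiv\ell X^2S=\tfrac12\ell X(Y^2+2XZ)$ and $\ell$ is a constant. Then
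\begin{align}
\label{global}
\widehat g_{\mu\nu}=Ag_{\mu\nu}+\frac{\sigma^2}{2X}\phi_{;\mu}\phi_{;\nu}
+\ell\,\frac{A^{2-n}-A}{\sigma}\,(XW_\mu)(XW_\nu).
\end{align}
Both $\sigma/X$ and $XW_\mu$ are polynomial in the derivatives of $\phi$, and $\widehat g_{\mu\nu}=g_{\mu\nu}$ where $\sigma=0$. So (\ref{global}) is smooth and Lorentzian for every field configuration, including those with null or vanishing gradient. It satisfies $\widehat\square\phi=\square\phi$, and hence preserves the equation for all potentials at once.

\section{Symmetry of the Massless Equation at Any Order}
\label{secAll}

We now set $V'=0$ and drop every restriction on the form of the transformation. By (\ref{master}), we must find all local currents with $J^\mu{}_{;\mu}\approx0$. We use the standard idea of attaching a multiplier to a conservation law \cite{Olver}, in a form that keeps covariance.

Choose coordinates with $t=\phi$ and with $x^1,\dots,x^d$, where $d\equiv n-1$, constant along the integral curves of $\phi^{;\mu}$. Then
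\begin{align}
\label{adapted}
ds^2=-\frac{dt^2}{2X}+\gamma_{ij}dx^idx^j,\qquad
\sqrt{-g}\,\phi^{;\mu}=p\,\delta^\mu_t,\qquad
\sqrt{-g}\,\square\phi=\dot p,
\end{align}
where $p\equiv-2X\sqrt{-g}$ and a dot denotes $\partial_t$. These coordinates are unique up to $t$-independent changes of the $x^i$. Local quantities are therefore the same as spatially covariant expressions in $t$, $\gamma_{ij}$, $p$ and their derivatives. Since $p^2=|2X\det\gamma|$, we may use the density $p$ in place of $X$. The solutions are then given by an arbitrary $\gamma_{ij}(t,x)$ and an arbitrary $t$-independent $p(x)$.

Let $\mathcal J^\mu$ be $\sqrt{-g}J^\mu$ with $\dot p$ and all derivatives of $\dot p$ set to zero. It is a local vector density, defined near the solutions, and $\mathcal J^\mu\approx\sqrt{-g}J^\mu$. In $\partial_\mu\mathcal J^\mu$, the field $\dot p$ appears only through $\partial_t\mathcal J^t$, and it does so linearly. The terms without $\dot p$ vanish on solutions. They contain only variables that are unconstrained on solutions, so they vanish identically. With $I$ a spatial multi-index, we are left with
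\begin{align}
\partial_\mu\mathcal J^\mu=\sum_I\frac{\partial\mathcal J^t}{\partial(\partial_Ip)}\,\partial_I\dot p
=Q\dot p+\partial_i\Theta^i.
\end{align}
In the last step we integrated by parts using the covariant derivative $\mathcal D_i$ of $\gamma_{ij}$. Thus $Q$ is a local scalar free of $\dot p$, and $\Theta^i$ is a local density linear in $\dot p$ and its spatial derivatives. Setting $\Theta^t=0$, we have $\Theta^\mu\approx0$ and
\begin{align}
\label{mult}
\partial_\mu(\mathcal J^\mu-\Theta^\mu)=Q\,\partial_\mu(\sqrt{-g}\,\phi^{;\mu}).
\end{align}

This identity is covariant, so it holds in any coordinates and for all metrics near a solution. Vary the metric about a solution, with compact support and with $\phi$ fixed, and integrate. The left hand side contributes nothing, and $\delta Q$ multiplies $\square\phi=0$. Hence
\begin{align}
\int\partial_\mu Q\;\delta(\sqrt{-g}\,\phi^{;\mu})\,d^nx=0.
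\end{align}
By (\ref{recon}), applied with $\rho=1$, $q=\gamma$ and a perturbed current, $\delta(\sqrt{-g}\,\phi^{;\mu})$ can be any compactly supported vector density. It follows that $\partial_\mu Q\approx0$.

Now $Q$ is a function of $t$ and of the spatial jets of $p,\gamma_{ij},\dot\gamma_{ij},\dots$, all of which are free on solutions. Suppose it depended on one of these fields, through spatial derivatives of highest order $r\ge0$. Then $\partial_1Q$ would contain a free derivative of order $r+1$ with a nonzero coefficient, which is impossible. So $Q$ depends on $t$ alone, and $\partial_tQ\approx0$ makes it a constant $c$.\footnote{If the jets of solutions in the domain form a disconnected set, there is one constant for each component.} By (\ref{mult}), the local vector defined by $\sqrt{-g}\,T^\mu\equiv\mathcal J^\mu-\Theta^\mu-c\sqrt{-g}\,\phi^{;\mu}$ is conserved whether or not the field equation holds.

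We conclude that a transformation of any finite order, on any domain, is a symmetry of the massless equation if and only if it is given by (\ref{recon}) with $\rho$ and $q$ arbitrary and
\begin{align}
\label{allorder}
\boxed{\;J^\mu\approx c\,\phi^{;\mu}+T^\mu,\qquad c=\text{const.},\qquad T^\mu{}_{;\mu}=0\ \text{identically},\;}
\end{align}
for some local $T^\mu$. Sufficiency follows at once from (\ref{master}). If the first relation holds identically and $c\ne0$, the symmetry is exact, with $\widehat\square\phi=(c/\rho)\square\phi$.

The term $T^\mu$ gives symmetries of a new kind. Take $\rho=1$, $q=\gamma$ and
\begin{align}
\label{tilt}
J^\mu=\phi^{;\mu}+\ell\,(\phi^{;\mu}X^{;\nu}-\phi^{;\nu}X^{;\mu})_{;\nu}.
\end{align}
Wherever $\kappa/X>0$, equation (\ref{recon}) gives the disformal metric
\begin{align*}
\widehat g_{\mu\nu}=\Big(\frac{\kappa}{2X}\Big)^{\frac1{n-1}}
\Big[g_{\mu\nu}+\frac{\phi_{;\mu}J_\nu+J_\mu\phi_{;\nu}}{\kappa}
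+\frac{J^\alpha J_\alpha}{\kappa^2}\phi_{;\mu}\phi_{;\nu}\Big]-\frac{\phi_{;\mu}\phi_{;\nu}}{\kappa},
\end{align*}
for which $\widehat\square\phi=\square\phi$. The current (\ref{tilt}) contains $-\ell\phi_{;\nu}X^{;\mu\nu}$, whose tangential part is arbitrary on Minkowski solutions, as we saw below (\ref{boxX}). So $J^\mu$ is not parallel to $\phi^{;\mu}$, and orthogonality fails even on solutions.

\section{Superpotentials, Causality and the Orthogonality Condition}
\label{secSuper}

It remains to list the currents $T^\mu$. We do so for timelike gradients. Call a transformation \textit{everywhere defined} if its domain consists of all jets with $\phi$ in one interval and $X>0$ in another. In this case the current $T^\mu$ constructed above has the same domain. We relax this assumption after (\ref{super}).

Consider local quantities built from a Riemannian metric $\gamma_{ij}$ in $d$ dimensions and finitely many tensor fields $\psi$. A scalar $f$ is a \textit{null Lagrangian} if all Euler-Lagrange expressions of $\sqrt\gamma f$ vanish identically. We need two facts:
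\begin{align}
f\text{ a null Lagrangian}\quad&\Longrightarrow\quad f=\mathcal D_iw^i+e\,\mathrm{Pf},\label{lemA}\\
\mathcal D_iv^i=0\text{ identically}\quad&\Longrightarrow\quad v^i=\mathcal D_jw^{ij},\qquad w^{ij}=-w^{ji}.\label{lemB}
\end{align}
Here $w^i$ and $w^{ij}$ are local, $e$ is a constant, and $\mathrm{Pf}$ is the Gauss-Bonnet scalar, which is absent for odd $d$. Statements of this kind, and the scaling and restriction arguments behind them, go back to Gilkey \cite{G75} and Anderson \cite{And}; see also Ref.~\cite{BBH}. We derive the version needed here from the following published results.

\begin{itemize}
\item Wald \cite{Wald}: a local vector density that is linear in a set of arbitrary fields and their derivatives, and is conserved for all values of those fields, is the divergence of an antisymmetric local density. The latter is linear in the same fields and is given by an explicit algorithm.
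\item Weyl's theorem on orthogonal invariants \cite{Weyl}: a local tensor that is polynomial in the curvature and its covariant derivatives is a linear combination of contractions. It can thus be read in any dimension.
\item Gilkey \cite{G73}, as stated in Theorem~1.1 of Ref.~\cite{GPS}: let a polynomial curvature scalar in dimension $N$ contain $l$ derivatives of the metric, and vanish on all products of an $(N-1)$-manifold with a circle. Then it is zero if $l<N$, and a multiple of $\mathrm{Pf}$ if $l=N$.
\end{itemize}

Under an arbitrary variation of $\gamma$ and $\psi$,
\begin{align}
\label{var}
\delta(\sqrt\gamma f)=\partial_i(\sqrt\gamma\,u^i),\qquad
\delta(\sqrt\gamma\,v^i)=\partial_j(\sqrt\gamma\,u^{ij}),
\end{align}
where $u^i$ and $u^{ij}=-u^{ji}$ are local and linear in the variation. The first equation is integration by parts, and the second is Wald's result. Integrating (\ref{var}) along the path $s\psi$, $0\le s\le1$, shows that $f$ and $v^i$ differ from their values at $\psi=0$ by divergences of the required type. We may therefore set $\psi=0$.

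Next, let a superscript $(s)$ denote evaluation on the metric $s^{-2}\gamma$. In an orthonormal frame, a local tensor is a smooth function of the curvature and its covariant derivatives. These scale as $s^2,s^3,\dots$, and each upper coordinate index supplies one more factor of $s$. So $f^{(s)}$ and $v^{(s)i}$ extend smoothly through $s=0$. They are even in $s$, because $s\to-s$ amounts to reversing the frame. Taking $\delta=s\partial_s$ in (\ref{var}) gives
\begin{align}
\label{scale}
(s\partial_s-d)f^{(s)}=\mathcal D_iu^{(s)i},\qquad
(s\partial_s-d)v^{(s)i}=\mathcal D_ju^{(s)ij},
\end{align}
where $u^i$ and $u^{ij}$, now evaluated at $\delta\gamma=-2\gamma$, are smooth in $s$ for the same reason.

Write the Taylor expansions $f^{(s)}=\sum_{l\le d}s^lf_l+s^{d+1}\tilde f$ and $u^{(s)i}=\sum_{l\le d}s^lu_l^i+s^{d+1}\tilde u^i$, with smooth remainders. Then (\ref{scale}) gives $(l-d)f_l=\mathcal D_iu^i_l$ and $\partial_s(s\tilde f)=\mathcal D_i\tilde u^i$. At $s=1$,
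\begin{align}
f=f_d+\mathcal D_i\Big(\sum_{l<d}\frac{u_l^i}{l-d}+\int_0^1\tilde u^i\,ds\Big).
\end{align}
In the same way, $v^i$ equals its Taylor coefficient $v_d^i$ up to the divergence of an antisymmetric local tensor. For odd $d$ both $f_d$ and $v^i_d$ vanish by evenness, and (\ref{lemA}) and (\ref{lemB}) are proved.

For even $d$, $f_d$ is a polynomial null Lagrangian with $d$ derivatives. Its restriction to products with a circle is a null Lagrangian in the odd dimension $d-1$. It is therefore the divergence of a vector $w^i$, which the construction above makes polynomial with $d-1$ derivatives. Reading $w^i$ in dimension $d$, we find that $f_d-\mathcal D_iw^i$ vanishes on products. By Gilkey's result it is a multiple of $\mathrm{Pf}$, which proves (\ref{lemA}). Similarly, read $v_d^i$ in dimension $d+1$. Its divergence has $d$ derivatives and vanishes on products, so it is zero. As $d+1$ is odd, (\ref{lemB}) holds there, and restriction to products proves it in dimension $d$. All these steps are linear and preserve smooth dependence on a parameter.

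We apply this in the coordinates (\ref{adapted}), with $t$ as the parameter and $\psi=(X-X_0,\dot X,\ddot X,\dots,\dot\gamma,\ddot\gamma,\dots)$, where $X_0$ is a fixed value in the allowed interval. For a compactly supported variation of the fields, conservation makes $\int\delta(\sqrt{-g}\,T^t)\,d^dx$ independent of $t$, and hence zero. On a single slice, the variations of $\gamma$ and $\psi$ are independent. So $\sqrt{-g}\,T^t/\sqrt\gamma$ is a null Lagrangian, and
\begin{align}
\sqrt{-g}\,T^t=\sqrt\gamma\,\big[\mathcal D_iw^i+e(t)\,\mathrm{Pf}\big].
\end{align}
For even $d$, take the slices to be static round spheres. The conserved charge is then a fixed nonzero multiple of $e(t)$, so $e$ is constant.

The last term is the charge density of the Euler current $\mathcal E^\mu$ of Refs.~\cite{GRS,HLR}. This current is dual to the Euler form of the bundle of tangential vectors, equipped with the projected Levi-Civita connection. The form is closed, so $\mathcal E^\mu{}_{;\mu}=0$, and it restricts to the Euler form of each slice, so we may normalise $\sqrt{-g}\,\mathcal E^t=\sqrt\gamma\,\mathrm{Pf}$.

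Define an antisymmetric tensor by $\sqrt{-g}\,K^{ti}=\sqrt\gamma\,w^i$ and, for the moment, $K^{ij}=0$. The current $T^\mu-e\mathcal E^\mu-K^{\mu\nu}{}_{;\nu}$ is identically conserved and has no $t$-component. By (\ref{lemB}) it can be absorbed into $K^{ij}$. Thus an everywhere defined transformation is a symmetry of the massless equation if and only if
\begin{align}
\label{super}
\boxed{\;J^\mu\approx c\,\phi^{;\mu}+K^{\mu\nu}{}_{;\nu}+e\,\mathcal E^\mu,\;}
\end{align}
with constants $c$ and $e$ and a local superpotential $K^{\mu\nu}=-K^{\nu\mu}$. The Euler term is absent in even spacetime dimensions, and in particular for $n=4$.

More generally, call a transformation \textit{regular} if its domain contains the jets with flat metric and constant $\phi_{;\mu}$, for all $\phi$ and $X>0$ in the two intervals. This is the setting of a derivative expansion, and it includes (\ref{tilt}). The two paths used above are compact, and they stay among these special jets if they start there. They therefore stay in the domain for all nearby jets, and the spheres can be taken as large as needed. So (\ref{super}) holds for every regular symmetry on a neighbourhood of the special jets.

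We next show that causality removes the last two terms of (\ref{super}). Let the symmetry be everywhere defined and \textit{causal}, meaning that the light cone of $\widehat g$ lies within or on that of $g$, as in Bekenstein's criterion \cite{Bek}. On a solution we can choose the $x^i$ so that $p=-1$. Then $\mathcal J^\mu$ is a function of $t$ and the jet of $\gamma_{ij}(t,x)$, and it is identically conserved. The field $\gamma_{ij}$ is restricted only by the interval for $X=1/(2\det\gamma)$. The vector $J^\mu$ is timelike for $\widehat g$ and hence causal for $g$. Together with $\kappa>0$, this gives
\begin{align}
\label{bounds}
\mathcal J^t<0,\qquad \gamma_{ij}\mathcal J^i\mathcal J^j\le(\mathcal J^t)^2\det\gamma.
\end{align}

By the argument used for $T^t$, each component $\mathcal J^\mu$ has vanishing Euler-Lagrange expressions on the hypersurfaces $x^\mu=\text{const}$, with transverse derivatives of $\gamma_{ij}$ counted as separate fields. Such a function is affine along rank-one directions \cite{BCO}. To recall why, let $r\ge1$ be the highest order of derivatives along the hypersurface, and let $z$ be one field component. The derivatives of $z$ of order $2r$ enter its Euler-Lagrange expression only through
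\begin{align*}
(-1)^r\sum_{|I|=|I'|=r}\frac{\partial^2\mathcal J^\mu}{\partial z_I\,\partial z_{I'}}\,z_{I+I'},
\qquad z_I\equiv\partial_Iz.
\end{align*}
This sum must vanish, in particular for $z_{I+I'}=\xi^I\xi^{I'}$ with any covector $\xi$. So $\mathcal J^\mu$ is affine along each line $z_I\to z_I+\epsilon\xi^I$, $|I|=r$.

Suppose that $\mathcal J^\mu$ is bounded on one side by a function of $t$ and the undifferentiated $\gamma_{ij}$. Then it is constant along these lines. Their directions span the derivatives of order $r$, so $\mathcal J^\mu$ does not depend on those derivatives. Repeating the argument reduces $r$ to zero, where the vanishing of the Euler-Lagrange expressions says that $\mathcal J^\mu$ does not depend on the fields at all.

The first bound in (\ref{bounds}) therefore makes $\mathcal J^t$ a function of $t$ alone, and the second then does the same for $\mathcal J^i$. Conservation makes $\mathcal J^t$ a constant $-c<0$, and covariance under $x^i\to-x^i$ gives $\mathcal J^i=0$. Writing $\rho=cL$ in (\ref{recon}), and extending $q$ by $q_{\mu\nu}\phi^{;\nu}=0$, we conclude that an everywhere defined causal transformation of any order is a symmetry of the massless equation if and only if
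\begin{align}
\label{causal}
\boxed{\;J^\mu\approx c\,\phi^{;\mu},\qquad\text{that is,}\qquad
\widehat g_{\mu\nu}\approx(c^2L)^{\frac1{n-1}}q_{\mu\nu}-\frac{L}{2X}\phi_{;\mu}\phi_{;\nu}.\;}
\end{align}

\section{Invertibility of the Symmetry Transformations}
\label{secInv}

We return to (\ref{main}) and ask when it has a two-sided inverse of the form (\ref{tmm}). The inverse is required on all field configurations, not only on solutions, and locally in $(\phi,X,Y,S)$. Sufficient conditions for inverting (\ref{tmm}) were given in Ref.~\cite{TMM}. In Ref.~\cite{AC}, the family (\ref{ac}) was inverted under the requirement that $\widehat X$, $\widehat Y$ and $\widehat Z$ depend only on $(\phi,X,Y,Z)$. We first show that this requirement is forced.

From (\ref{main}), $\widehat X=X/L$. If an inverse exists, then
\begin{align}
\label{Xi}
X=\Xi(\phi,\widehat X,\widehat Y,\widehat Z)
\end{align}
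for some smooth $\Xi$. Regard $\widehat X$ as a function of $(\phi,X,Y,Z)$, and suppose that $\widehat X_Y$ and $\widehat X_Z$ do not both vanish. Then $U^\mu\equiv\widehat X_Y\phi^{;\mu}+2\widehat X_ZX^{;\mu}$ is nonzero on some open set of jets, and $\widehat X_{;\mu}$ is $U^\nu X_{;\nu\mu}$ plus terms of lower order. With no field equation imposed, $X_{;\mu\nu}$ is an arbitrary symmetric tensor. So $\widehat X_{;\mu}$ can be varied freely at fixed $(\phi,X,Y,Z)$ and fixed $\widehat g_{\mu\nu}$. Where $\widehat X_{;\mu}$ is not parallel to $\phi_{;\mu}$, the six quantities $\phi,X,Y,Z,\widehat Y,\widehat Z$ are thus independent. Differentiating (\ref{Xi}) with respect to $X$, $Y$ and $Z$ gives
\begin{align*}
\Xi_{\widehat X}\widehat X_X=1,\qquad \Xi_{\widehat X}\widehat X_Y=\Xi_{\widehat X}\widehat X_Z=0,
\end{align*}
a contradiction. Hence $L=L(\phi,X)$, and the second line of (\ref{main}) then gives $h=h(\phi)$.

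Now $\widehat X_{;\mu}=\widehat X_\phi\phi_{;\mu}+\widehat X_XX_{;\mu}$. Using the eigenvalues $L$ and $M$, we obtain
\begin{align}
\label{hatted}
\widehat Y=\frac{\widehat X_XY-2X\widehat X_\phi}{L},\qquad
\widehat W_\mu=\widehat X_XW_\mu,\qquad
\widehat S=\frac{\widehat X_X^2S}{M}=\frac{\widehat X_X^2}{h^2L}\,SA^{n-2}.
\end{align}
The argument following (\ref{Xi}) used only the form (\ref{tmm}), so it applies to the inverse too. The inverse therefore also acts smoothly on the four scalars, and the Jacobian
\begin{align}
\frac{\partial(\widehat X,\widehat Y,\widehat S)}{\partial(X,Y,S)}
=\frac{\widehat X_X^4}{h^2L^2}\,\partial_S(SA^{n-2}),\qquad
\widehat X_X=\frac{L-XL_X}{L^2},
\end{align}
cannot vanish.

Conversely, if it does not vanish, we can locally express $A$, $L$ and $M$ through the hatted scalars. Solving (\ref{main}) for $g_{\mu\nu}$ and using (\ref{hatted}), we find
\begin{align}
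\label{inverse}
g_{\mu\nu}=\frac{\widehat g_{\mu\nu}}{A}+\frac{A^{-1}-L^{-1}}{2\widehat X}\phi_{;\mu}\phi_{;\nu}
+\frac{M^{-1}-A^{-1}}{\widehat S}\widehat W_\mu\widehat W_\nu.
\end{align}
This is again of the form (\ref{main}), with $(A,L,h)$ replaced by their reciprocals. It induces the inverse map on the scalars, and has the same eigenspaces with reciprocal eigenvalues, so it is an inverse on both sides. We conclude that (\ref{main}) is invertible if and only if
\begin{align}
\label{invcond}
\boxed{\;L=L(\phi,X),\qquad L-XL_X\ne0,\qquad A+(n-2)SA_S\ne0.\;}
\end{align}

For $L=A$ we recover the conditions $A=A(\phi,X)$ and $A-XA_X\ne0$ of Ref.~\cite{AC}. In general the restriction falls on $L$, and the conformal factor may depend on $Y$ and $Z$. The transformation (\ref{global}) is an example. It has $\widehat X=X$ and $\widehat\sigma=\sigma(1+\sigma^2)^{n-2}$, so it is even globally invertible. The transformations (\ref{massbek}) have $L-XL_X=1$ and are always invertible. Since $1/2\widehat X=1/2X-k$, composing two of them adds their functions $k$ and multiplies their functions $h$. They thus obey an abelian group law wherever the compositions are defined.

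\section{Concluding Remarks}
\label{secEnd}

The Klein-Gordon equation for a given $\phi$ depends on the metric only through a current and a volume element. Using these as variables turns the search for symmetries into a problem that can be solved. For the general disformal transformation, the complete answer is (\ref{main}), and its invertible members are singled out by (\ref{invcond}). The earlier families of this form are special cases, and neither a mass nor a self-interaction has to be transformed. At arbitrary order, the symmetries are given by (\ref{pot}), (\ref{mass}) and (\ref{allorder}). For timelike gradients, the last of these takes the explicit form (\ref{super}) for regular transformations, and (\ref{causal}) for everywhere defined causal ones.

Some questions remain. We have assumed a non-null gradient, and have not determined which symmetries extend through $X=0$, although (\ref{global}) shows that some do. Transformations involving the Levi-Civita tensor are not included, and we have settled invertibility only within the class (\ref{tmm}). It would also be natural to treat Maxwell's equations in the same way, with the density $\sqrt{-g}\,F^{\mu\nu}$ in place of the current.

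\end{document}
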